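# The Restricted Chase with Multi-Head Rules: From Regular Approximations to Termination Procedures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study termination of the restricted chase for existential rules with several head atoms. We prove that termination on all databases is ExpSpace-complete for linear rules (only decidability was known), and decidable for piece-wise linear sticky rules. Both results follow from an ω-regular condition on symbolic derivations that is necessary for non-termination and sufficient in the ultimately periodic case. For sticky rules in general, we prove that termination on a given database is undecidable, even without joins.

## 1. Introduction

This paper concerns the termination problem for the restricted chase. The chase completes a database so that it satisfies a set of existential rules, such as $R(x,y)\to\exists z\,R(y,z)\wedge S(x,z)$. It is the basic procedure of data exchange and ontological query answering [DNR08]. Its *restricted* version applies a rule only where the head is not yet satisfied. The outcome then depends on the order of applications, and only *fair* orders, which repair every violation, are relevant. Termination on all databases is undecidable [GM14, CGLT25], so one turns to well-behaved classes such as linear and sticky rules.

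For the oblivious chase, termination is PSpace-complete for both classes [CGP15, CP19]. For the restricted chase, decidability was first obtained for rules with a single head atom, in [LMTU19] for linear rules and in [GMP20] for sticky rules. Both proofs show that fairness can be ignored, which is false for multi-head rules. The first paper leaves open the multi-head case and the precise complexity, and the second leaves open the multi-head sticky case. Gerlach, Larroque, Marcinkowski and Ostropolski-Nalewaja [GLMO25] have since proved decidability for multi-head linear rules. To our knowledge, no tight bound is known for them, and no decidability or undecidability result is known for termination of all derivations under multi-head sticky rules.

We prove three results for multi-head rules.

- Termination on all databases is **ExpSpace-complete for linear rules** (Theorem 4.3).
- It is **decidable for piece-wise linear sticky rules** (Theorem 3.4).
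- Termination on a given database, or on all extensional databases, is **undecidable for sticky rules** (Theorem 5.2 and Corollary 5.3).

We do not settle termination on *arbitrary* databases for the full sticky class. Section 8 explains the obstacle.

The upper bounds follow the method that Demri and Quaas [DQ25] use for constraint automata over the integers. They abstract a model into a symbolic object over a finite alphabet. Instead of characterising which symbolic objects can be given concrete values, they use an ω-regular necessary condition that is sufficient for regular objects. This is enough, because a nonempty ω-regular language has a regular member. Here the symbolic object is one branch of a derivation. Making it concrete means drawing its side atoms from a *finite* database, and fitting all the neglected rule applications into a fair order. Section 3 states the corresponding condition (★), and Section 6 proves it correct.

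## 2. Existential Rules and the Restricted Chase

### 2.1. Rules and derivations

An *instance* is a set of relational atoms over terms, and a *database* is a finite instance. A *rule* $\sigma$ has the form $\mathrm{body}(\sigma)\to\exists\bar z\,\mathrm{head}(\sigma)$. The body and the head are nonempty finite sets of atoms over variables, without constants, and $\bar z$ lists the head variables absent from the body. The other head variables form the *frontier*. Throughout, $\Sigma$ is a finite set of rules and $s$ is the maximal number of symbols in a rule.

A *trigger* on an instance $I$ is a pair $(\sigma,h)$, where $h$ is a homomorphism from $\mathrm{body}(\sigma)$ to $I$. It is *satisfied* if the restriction of $h$ to the frontier extends to a homomorphism from $\mathrm{head}(\sigma)$ to $I$, and *active* otherwise. To *apply* it, we extend $h$ to $\bar z$ by distinct new terms, called *nulls*, and add $h(\mathrm{head}(\sigma))$.

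A *derivation* from a database $D$ is a sequence $D=I_0,I_1,\dots$ in which each step applies an active trigger. It is *fair* if its union is a model of $\Sigma$, that is, has no active trigger. The set $\Sigma$ *terminates on* $D$ if all fair derivations from $D$ are finite. The *termination problem* is the following.

**Input:** A finite set $\Sigma$ of rules.
**Question:** Does $\Sigma$ terminate on every database?

### 2.2. Classes of rule sets

A rule set is *linear* if every body has one atom, and *joinless* if no variable occurs twice in a body.

The *marked* body variables are defined inductively. A body variable $x$ of $\sigma$ is marked if, for some head atom $\gamma$ of $\sigma$, one of the following holds:

- $x$ does not occur in $\gamma$;
- some body atom of a rule has the predicate of $\gamma$, and has marked variables at all positions where $x$ occurs in $\gamma$.

The set is *sticky* if no marked variable occurs twice in a body [CGP12, GOP14]. Joinless sets are sticky.

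The *predicate graph* has an edge from each body predicate of a rule to each of its head predicates. The set is *piece-wise linear* if each rule has at most one body atom whose predicate lies on a common cycle with one of the rule's head predicates [BGPS19]. Linear sets are piece-wise linear.

We write $\mathrm{ch}(J)$ for the oblivious chase of $J$. It is a model of $\Sigma$ containing $J$, and every homomorphism from $J$ to a model of $\Sigma$ extends to it.

**Proposition 2.1** ([JK84, CGP12, GOP14]). *Let $\Sigma$ be linear or sticky. For every conjunctive query $q(\bar y)$ one can compute a union $\Phi(\bar y)$ of conjunctive queries, with equalities allowed, such that $\mathrm{ch}(J)\models q(\bar a)$ iff $J\models\Phi(\bar a)$, for all instances $J$ and all tuples $\bar a$ of terms of $J$. For linear $\Sigma$ and finite $J$, whether $\mathrm{ch}(J)\models q(\bar a)$ can be decided in polynomial space.*

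This is usually stated for single-atom heads and finite $J$. Routing each head through a fresh predicate preserves linearity, stickiness and query answers. Infinite instances follow because every match uses only a finite part of $J$.

### 2.3. Patterns

A *pattern* is a pair $(q,f)$, where $q$ is a subset of a head and $f$ is a partial map from variables to terms. We write $J\models(q,f)$ if some homomorphism from $q$ to $J$ agrees with $f$ wherever both are defined. The *type of $J$ over* a set $X$ of terms consists of the patterns that hold in $J$ and in which $f$ maps some variables of $q$ into $X$. It is finite if $X$ is.

We write $M[X]$ for a copy of the instance $M$ in which all terms outside $X$ are replaced by fresh ones. It has the same type over $X$ as $M$.

**Lemma 2.2.** *Suppose that $X$ contains every term of $M$ that occurs in $J$ or in the range of $f$. Then $J\cup M\models(q,f)$ iff there are a partition $q=q_1\cup q_2$ and an extension $g$ of $f$ to the variables of $q_1$ such that:*

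- *$g(q_1)\subseteq J$ and $M\models(q_2,g)$;*
- *$g$ sends into $X$ all variables of $q_2$ on which it is defined.*

*Proof.* Given a match, let $q_1$ consist of the atoms that it sends into $J$, and let $g$ extend $f$ according to the match. Conversely, $g$ and a match of $(q_2,g)$ agree on their common variables, so they can be combined. ∎

In particular, $M$ matters only through its type over $X$.

## 3. Symbolic Derivations

### 3.1. Spines

A *spine* starts with an atom $\alpha_0$, whose set of terms we call $K$. For each $j\ge1$, its *step* $j$ consists of a rule $\sigma_j$, a body atom $\gamma_j$, a head atom $\gamma'_j$, and an assignment $h_j$ of all variables of $\sigma_j$. We put $\alpha_j=h_j(\gamma'_j)$ and require the following.

1. $h_j(\gamma_j)=\alpha_{j-1}$.
2. The variables that $\gamma_j$ shares with another body atom are sent to $K$.
3. Each body variable outside $\gamma_j$ is sent to $K$ or to a new term, called a *leg term*.
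4. Each existential variable is sent to a new term, called a *null*.

Different variables receive different new terms. The images of the body atoms other than $\gamma_j$ are the *legs* of step $j$. They contain only terms of $K$ and leg terms created at step $j$.

A term *occurs at* step $j$ if it is in the range of $h_j$. A term outside $K$ can reach the next step only through $\alpha_j$, so the steps at which it occurs form an interval.

Let $P_0$ consist of $\alpha_0$ and the legs of all steps, and let $X$ be its set of terms. Put
$$P_j=P_{j-1}\cup h_j(\mathrm{head}(\sigma_j)),\qquad P=\textstyle\bigcup_jP_j .$$
The instance $P_0$ may be infinite.

Identify $K$ with a subset of $\{1,\dots,s\}$. Up to renaming, a spine is then given by an infinite word over a finite alphabet. The first letter is $\alpha_0$, and the letter for step $j$ records $\sigma_j,\gamma_j,\gamma'_j$ and the choices made in item 3. The spine is *regular* if this word is ultimately periodic.

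### 3.2. The condition (★)

A spine satisfies (★) if both of the following hold.

- **(★1)** Every term outside $K$ occurs at only finitely many steps.
- **(★2)** For all but finitely many $j$, the trigger $(\sigma_j,h_j)$ is active on $P_{j-1}\cup\mathrm{ch}(P)[X]$.

In (★2), the terms of $X$ play the role of database terms. Fairness eventually reveals everything that is entailed about them, and the spine must survive this.

**Example 3.1.** Consider the following rules, taken from [GLMO25]:
$$R(x,u,u)\to\exists y\,R(x,y,u)\wedge R(y,u,u),\qquad R(x,u,u)\to R(u,u,u).$$
Iterating the first rule from $R(a,b,b)$ gives a spine in which each trigger is active on $P_{j-1}$. However, $R(b,b,b)$ belongs to $\mathrm{ch}(P)[X]$, so every head is matched by $y\mapsto b$. Hence (★2) fails.

The next proposition is the central property of (★). It is proved in Section 6.

**Proposition 3.2.** *Let $\Sigma$ be linear, or sticky and piece-wise linear.*

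**(I)** *If $\Sigma$ fails to terminate on some database, then some spine satisfies (★).*

**(II)** *If some regular spine satisfies (★), then $\Sigma$ fails to terminate on some database.*

### 3.3. Decidability

**Lemma 3.3.** *If $\Sigma$ is linear or sticky, then the words that encode spines satisfying (★) form an effectively ω-regular language.*

*Proof.* The *shape* of $\alpha_j$ consists of its predicate, the equalities between its arguments, and the positions of each term of $K$. A finite automaton can maintain the shape, and so can check items 1 and 2.

For variables $x,y$, the relation $h_j(x)=h_k(y)$ between positions $j\le k$ is also recognised by a finite automaton, which follows the term through $\alpha_j,\dots,\alpha_{k-1}$. Hence $P$, the set $X$, and membership of an atom in $P_{j-1}$ can be interpreted in the word by monadic second-order formulae. This expresses (★1).

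By Lemma 2.2, satisfaction of trigger $j$ in $P_{j-1}\cup\mathrm{ch}(P)[X]$ is a finite disjunction of existential statements about $P_{j-1}$, $X$, and patterns holding in $\mathrm{ch}(P)$. By Proposition 2.1, each such pattern is equivalent to a computable first-order formula over $P$. Thus (★2) is expressible too, and Büchi's theorem [Büc62] applies. ∎

**Theorem 3.4.** *Let $\Sigma$ be linear, or sticky and piece-wise linear. Then $\Sigma$ fails to terminate on some database iff some spine satisfies (★). The termination problem is decidable for both classes.*

*Proof.* If the language of Lemma 3.3 is nonempty, it contains an ultimately periodic word. The equivalence therefore follows from Proposition 3.2, and emptiness of ω-regular languages is decidable. ∎

## 4. Complexity of the Termination Problem for Linear Rules

### 4.1. ExpSpace upper bound

**Lemma 4.1.** *For linear $\Sigma$, the existence of a spine satisfying (★) can be decided in exponential space.*

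*Proof.* There are no legs, so $X=K$. The instance $P$ arises from $\alpha_0$ by applying triggers, so it maps into $\mathrm{ch}(\{\alpha_0\})$ fixing $K$. Hence $\mathrm{ch}(P)$ and $M=\mathrm{ch}(\{\alpha_0\})[K]$ have the same type over $K$.

Let $K_j$ consist of $K$ and the terms of $\alpha_j$, and let $\Theta_j$ be the type of $P_j\cup M$ over $K_j$. By Lemma 2.2, (★2) says that for almost all $j$ the set $\Theta_{j-1}$ does not contain the pattern formed by $\mathrm{head}(\sigma_j)$ and the frontier part of $h_j$.

The atoms added at step $j$ meet $P_{j-1}\cup M$ only in $K_{j-1}$, and the terms of $K_j\setminus K_{j-1}$ are new. So Lemma 2.2 computes $\Theta_j$ from $\Theta_{j-1}$ and step $j$. Proposition 2.1 computes $\Theta_0$.

We obtain a Büchi automaton whose state stores $\alpha_j$ and $\Theta_j$, using $2s$ names for the terms of $K_j$. It guesses the point from which all triggers must be active. For (★1), it stores a set of watched terms and removes those that have left $\alpha_j$. Whenever this set is empty, it visits an accepting state and starts watching all terms of $\alpha_j$ outside $K$.

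There are at most $|\Sigma|\,2^s(2s+1)^s$ patterns. States thus have exponential size, and transitions can be checked in exponential space. Guessing an accepting lasso and applying Savitch's theorem gives the bound. ∎

### 4.2. ExpSpace-hardness

The *strip problem* takes a set of Wang tiles, a colour $\#$, and a number $n$ in unary. It asks whether $\{0,\dots,2^n-1\}\times\mathbb N$ can be tiled with both vertical borders coloured $\#$.

This problem is ExpSpace-hard although its first row is unconstrained. Take a deterministic machine working in exponential space, and a polynomially bounded $n$ such that it has fewer than $2^{2^n}-1$ configurations, each fitting in a row. Use the standard tableau tiles [vEB97], with a second track on which a $2^n$-bit counter is incremented from row to row. When the counter overflows, the first track is overwritten with the initial configuration. Halting configurations have no successor row. Every tiling contains an overflow, so a tiling exists iff the machine does not halt.

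**Lemma 4.2.** *The termination problem is ExpSpace-hard for rule sets that are both linear and sticky.*

*Proof.* We reduce the strip problem to non-termination, assuming at least two colours. Every atom has two initial arguments $o,e$, standing for the bits 0 and 1, which we omit. Colours are coded by tuples over $\{o,e\}$ of a fixed length. For a tile $t$ and an $n$-tuple $\bar a$, put
$$W_t(r,\bar a)=\mathsf{Cur}_t(r,\bar a)\wedge\mathsf{Top}(r,\bar a,\mathrm{north}(t))\wedge\bigwedge_{c\ne\mathrm{south}(t)}\mathsf{Forb}(r,\bar a,c).$$
The rules are the following.

- **(L1)** $\mathsf{Row}(r)\to W_t(r,o^n)$, if $\mathrm{west}(t)=\#$.
- **(L2)** $\mathsf{Cur}_t(r,\bar u\,o\,e^k)\to W_{t'}(r,\bar u\,e\,o^k)$, if $\mathrm{east}(t)=\mathrm{west}(t')$. Here $0\le k<n$, and $\bar u$ consists of $n-k-1$ distinct variables.
- **(L3)** $\mathsf{Cur}_t(r,e^n)\to\exists r'\bar y\ \mathsf E(r,r')\wedge\mathsf E(r',r)\wedge\mathsf{Row}(r')\wedge\mathsf{Top}(r',\bar y)\wedge\mathsf{Forb}(r,\bar y)$, if $\mathrm{east}(t)=\#$.

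Only $o$ and $e$ are repeated in bodies. They occupy the first two positions of every atom, so they are never marked, and the set is sticky. By Theorem 3.4, it suffices to show that a tiling exists iff some spine satisfies (★).

Given a tiling, start from $\mathsf{Row}(r_0)$, with distinct terms for $o$, $e$ and $r_0$. Write the rows in turn, creating nulls $r_1,r_2,\dots$ by (L3). Condition (★1) is clear. For $k\ge1$, the term $r_k$ does not occur in $\mathrm{ch}(P)[X]$. Each use of (L1) or (L2) in row $k$ adds a new $\mathsf{Cur}$-atom containing $r_k$, so it is active.

Consider (L3) in a row $k\ge2$. A match of its head must send $r'$ to $r_{k-1}$, the only $\mathsf E$-neighbour of $r_k$ so far. It must send $\bar y$ to an address and a colour with $\mathsf{Forb}(r_k,\bar y)$ and $\mathsf{Top}(r_{k-1},\bar y)$. This would be a vertical mismatch in the tiling, so (★2) holds.

Conversely, let a spine satisfy (★). The values of $o$ and $e$ are the same at all steps. Rule (L3) is used infinitely often, since otherwise $P$ would be finite and (★2) would fail. Let $r_1,r_2,\dots$ be the successive values of $r'$. After each use of (L3), the spine must continue from the atom $\mathsf{Row}(r_k)$.

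If $o$ and $e$ have different values, the spine then writes a horizontally correct row of length $2^n$ before it uses (L3) again. Suppose that rows $k-1$ and $k$ mismatch vertically, or that $o$ and $e$ have equal values. In both cases some $\bar y$ satisfies $\mathsf{Top}(r_{k-1},\bar y)$ and $\mathsf{Forb}(r_k,\bar y)$. The head of (L3) in row $k$ is then already matched by $r'\mapsto r_{k-1}$. By (★2), this happens for only finitely many $k$, so the later rows form a tiling. ∎

Theorem 3.4 and Lemmas 4.1 and 4.2 give the exact complexity.

**Theorem 4.3.** *The termination problem for multi-head linear rules is ExpSpace-complete.*

## 5. Undecidability for Sticky Rules on a Given Database

A spine follows a single recursive body atom. We now show that two such atoms suffice to operate a queue, even without joins.

### 5.1. A problem on sequences

The *sequence problem* takes a finite set $T$ and a relation $R\subseteq T^3$. It asks for a number $N\ge1$ and a sequence $t_1,t_2,\dots$ in $T$ with $(t_i,t_{i+1-N},t_{i+1})\in R$ for all $i\ge N$.

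**Lemma 5.1.** *The sequence problem is undecidable.*

*Proof.* It is undecidable whether a set of Wang tiles admits a doubly periodic tiling [GK72]. Let $T$ consist of triples $(w,c,b)$ of a tile, a colour and a bit. The bit marks the end of a row, and $c$ remembers the west colour of the row's first tile. Put $((w,c,b),(w'',c'',b''),(w',c',b'))$ in $R$ iff $\mathrm{north}(w'')=\mathrm{south}(w')$, $b''=b'$, and one of the following holds:

- $b=0$, $\mathrm{east}(w)=\mathrm{west}(w')$ and $c'=c$;
- $b=1$, $\mathrm{east}(w)=c$ and $c'=\mathrm{west}(w')$.

Listing cyclically the rows of a torus tiling of width $N$ gives a solution.

Conversely, the constraints have bounded range, so a solution can be taken periodic and indexed by $\mathbb Z$. If all bits are 0, placing the tile of $t_{x+Ny}$ at $(x,y)$ gives a periodic tiling. Otherwise, let $k<k'$ be consecutive positions with bit 1. The bits have period $N$, so each block $t_{k+Ny+1}\cdots t_{k'+Ny}$ is a row whose two ends match, and it fits on top of the previous block. This again gives a periodic tiling. ∎

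### 5.2. The reduction

**Theorem 5.2.** *It is undecidable whether a given joinless rule set terminates on a given database.*

*Proof.* Given $(T,R)$, take a symbol $\square\notin T$, and put
$$R'=R\cup\{(a,\square,c): a\in T\cup\{\square\},\ c\in T\}.$$
We use the following joinless rules, where $(a,b,c)$ ranges over $R'$.

- **(S1)** $\mathsf{Ctl}_a(v,d)\wedge\mathsf{Tok}_b(x,w)\to\mathsf V(w)\wedge\mathsf A_c(v,x,d)\wedge\mathsf B_c(v,x,d,d)\wedge\mathsf C_c(v,d,d,d)\wedge\mathsf{Tok}_c(d,v)$
- **(S2)** $\mathsf A_c(v,x,d)\to\exists y\ \mathsf U(v)\wedge\mathsf B_c(v,x,y,d)\wedge\mathsf C_c(v,y,d,d)\wedge\mathsf{New}(y,d,d)$
- **(S3)** $\mathsf B_c(v,x,y,d)\to\exists z\ \mathsf V(x)\wedge\mathsf C_c(v,y,z,d)\wedge\mathsf{New}(d,z,d)$
- **(S4)** $\mathsf C_c(v,y,z,d)\to\exists u\ \mathsf{New}(y,z,u)\wedge\mathsf{Ctl}_c(u,d)\wedge\mathsf{Tok}_c(u,v)$
- **(S5)** $\mathsf{Gen}(x,d)\to\exists u\ \mathsf E(x,u)\wedge\mathsf E(u,d)\wedge\mathsf{Gen}(u,d)\wedge\mathsf{Tok}_\square(u,d)$
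- **(S6)** $\mathsf{Gen}(x,d)\to\mathsf{Gen}(d,d)$

The database $D$ contains all atoms over a single term $\bot$ except $\mathsf{Gen}(\bot,\bot)$, together with $\mathsf{Gen}(g_0,\bot)$ and $\mathsf{Ctl}_\square(v_0,\bot)$. In any derivation from $D$, the variable $d$ is always matched to $\bot$.

Call $v_0$ and the nulls created by (S4) *controls*, and the nulls created by (S5) *blanks*. Intuitively, (S1) pairs a control with a token, (S2) consumes the control, (S3) consumes the token, and (S4) creates a new control that is also a token.

The following facts hold throughout any derivation. In each case, send the existential variable to $\bot$. Apart from the atom assumed in the statement, the required atoms belong to $D$, or were added by the steps that produced the body atom.

- **(F1)** A trigger of (S2) is satisfied once $\mathsf U(v)$ holds.
- **(F2)** A trigger of (S3) is satisfied once $\mathsf V(x)$ holds.
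- **(F3)** A trigger of (S4) with $y=\bot$ or $z=\bot$ is satisfied.
- **(F4)** A trigger of (S5) with $x\ne g_0$ is satisfied once $\mathsf{Gen}(\bot,\bot)$ holds.

*An infinite fair derivation yields a solution.* Fairness for (S6) and (F4) imply that the number $\beta$ of blanks is finite.

By (F1), rule (S2) is applied at most once for each control $v$, and never for $\bot$. So $v$ has at most one $\mathsf B$-atom with $y\ne\bot$, and at most one $\mathsf C$-atom with $y,z\ne\bot$. By (F3), it gives rise to at most one new control. The controls therefore form a chain $v_0,v_1,\dots$.

This chain is infinite. Otherwise (F1) and (F2) would bound the number of applications of (S2) and (S3), so the derivation would have finitely many terms and be finite. Let $t_i$ be the index of the atom $\mathsf{Ctl}_{t_i}(v_i,\bot)$.

Let $x_i$ be the value of $x$ in the application of (S3) that leads to $v_{i+1}$. This application takes place between the creations of $v_i$ and $v_{i+1}$. By (F2), the $x_i$ are pairwise distinct and different from $\bot$. Each $x_i$ is therefore a blank or some $v_k$ with $1\le k\le i$.

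Suppose $x_i=v_k$. The preceding application of (S1) used $\mathsf{Tok}_{t_k}(v_k,v_{k-1})$, the only token atom with first argument $v_k$. Hence $(t_i,t_k,t_{i+1})\in R$. That application also added $\mathsf V(v_{k-1})$, so $v_{k-1}\ne x_{i'}$ for all $i'>i$.

The $i+1$ terms $x_0,\dots,x_i$ are chosen among $\beta+i$ candidates, so at most $\beta$ of the terms $v_1,v_2,\dots$ are never chosen. For all large $k$, both $v_{k-1}$ and $v_k$ are thus chosen, and in this order. The remaining finitely many tokens account for finitely many choices. Consequently there is $N\ge1$ with $x_i=v_{i+1-N}$ for all large $i$, and a suffix of $(t_i)$ is a solution.

*A solution yields an infinite fair derivation.* Apply (S5) $N$ times, and then (S6). In round $i=0,1,\dots$, apply (S1) to (S4) in order, with $v=v_i$ and $c=t_{i+1}$. For $x$, take an unused blank if $i<N$, and $v_{i+1-N}$ otherwise.

After each round $i\ge N$, call $\bot$, the blanks and $v_0,\dots,v_{i+1-N}$ *retired*. Apply active triggers of (S1) that involve only retired terms, until none remains. These finitely many steps add only atoms over retired terms.

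The four triggers of round $i$ are active. Indeed, at the respective moments there is no $\mathsf A$-atom for $v_i$, no atom $\mathsf U(v_i)$, no atom $\mathsf V(x)$, and no atom $\mathsf{New}(y,z,\cdot)$.

In the limit, all controls and blanks are retired, so (S1) is satisfied. All controls satisfy $\mathsf U$ and all tokens satisfy $\mathsf V$. By (F1)–(F4), all other triggers have been applied or are satisfied. The derivation is fair, and Lemma 5.1 concludes the proof. ∎

A database is *extensional* if it uses only predicates that occur in no head.

**Corollary 5.3.** *It is undecidable whether a joinless rule set terminates on all extensional databases.*

*Proof.* Add the rule $\mathsf{Init}(x)\to\exists\bot\,g_0\,v_0\ D$, reading the terms of $D$ as variables. Then $\mathsf{Init}$ is the only extensional predicate. On a nonempty extensional database, the new rule is applied first and exactly once. ∎

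## 6. Proving the Correctness of the Condition (★)

### 6.1. From derivations to spines

*Proof of Proposition 3.2(I).* Let $(I_t)$ be an infinite fair derivation, with union $I$.

*Extracting a branch.* Among the strongly connected components of the predicate graph that have infinitely many atoms in $I$, choose one, $S$, that is reachable from no other. Let $\Lambda$ be the set of atoms of $I$ whose predicate is outside $S$ and can reach $S$. This set is finite.

Consider a step that adds a new atom with predicate in $S$. By piece-wise linearity, at most one of its body atoms has a predicate in $S$. We call the image of that body atom the *parent* of the new atom. The other body atoms are matched in $\Lambda$.

No trigger is applied twice. So only finitely many $S$-atoms have no parent, and each has finitely many children. König's lemma gives atoms $\hat\alpha_0,\hat\alpha_1,\dots$, each the parent of the next. Say that $\hat\alpha_j$ is added at time $t_j$ by the rule $\sigma_j$ under the assignment $\hat h_j$. Then $t_1<t_2<\cdots$, and there are a body atom $\gamma_j$ and a head atom $\gamma'_j$ with $\hat h_j(\gamma_j)=\hat\alpha_{j-1}$ and $\hat h_j(\gamma'_j)=\hat\alpha_j$.

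Call a term *persistent* if it occurs in almost all $\hat\alpha_j$. There are at most $s$ such terms. After dropping a prefix, we may assume that they all belong to the set $K$ of terms of $\hat\alpha_0$, and that $\Lambda\subseteq I_{t_1-1}$.

If $x$ is unmarked in $\sigma_j$, then it occurs in $\gamma'_j$, and $\gamma_{j+1}$ has an unmarked variable at one of its positions. By induction, $\hat h_j(x)$ is persistent. So in the sticky case, every variable repeated in a body is sent to $K$.

*Building the spine.* We construct a spine with $\alpha_0=\hat\alpha_0$ and the same $\sigma_j,\gamma_j,\gamma'_j$, together with a map $\pi$ such that $\hat h_j=\pi\circ h_j$. The map $\pi$ will fix $K$ and send no other term into $K$. In the linear case, take $h_j=\hat h_j$ and the identity map.

In the sticky case, suppose that $\alpha_{j-1}$ has been built. It agrees with $\hat\alpha_{j-1}$ at all positions that hold terms of $K$. Repeated variables are sent to $K$, so $\gamma_j$ matches $\alpha_{j-1}$ and item 2 holds. Send each remaining body variable $x$ to $\hat h_j(x)$ if this term is in $K$. Otherwise send it to a new leg term, whose $\pi$-image is $\hat h_j(x)$. Keep the nulls of $\hat h_j$, on which $\pi$ is the identity.

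*Checking (★).* A term outside $K$ that occurred at infinitely many steps would occur in almost all $\alpha_j$. Its image would be persistent, and hence in $K$, which is impossible. This proves (★1).

We have $\pi(P_{j-1})\subseteq I_{t_j-1}$. Since $I$ is a model, $\pi$ extends to a homomorphism from $\mathrm{ch}(P)$ to $I$. The set $Y=\pi(X)$ is finite, since it contains only terms of $K$ and of $\Lambda$. Choose $t^*$ such that $I_{t^*}$ and $I$ have the same type over $Y$.

Suppose that $t_j>t^*$ and that trigger $j$ is satisfied in $P_{j-1}\cup\mathrm{ch}(P)[X]$. Take $q_1,q_2,g$ from Lemma 2.2. Then $\pi(g(q_1))\subseteq I_{t_j-1}$. The pattern $(q_2,\pi\circ g)$ holds in $I$ and has its parameters in $Y$, so it holds in $I_{t^*}\subseteq I_{t_j-1}$. Combining the two matches shows that $(\sigma_j,\hat h_j)$ was satisfied when it was applied, a contradiction. This proves (★2). ∎

### 6.2. Scheduling the neglected triggers

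**Lemma 6.1.** *Let $Q_0\subseteq Q_1\subseteq\cdots$ be finite instances, where $Q_j$ arises from $Q_{j-1}$ by applying a trigger $\tau_j$, active or not. Let $Q$ be their union and $Z_i$ the set of terms of $Q_i$. Suppose that for every $i$, almost all $\tau_j$ are active on $Q_{j-1}\cup\mathrm{ch}(Q)[Z_i]$. Then some database has an infinite fair derivation.*

*Proof.* Choose an increasing sequence $j_i>i$ such that the hypothesis for $i$ holds for all $j\ge j_i$. Start from the database $Q_{j_0-1}$ and proceed in stages.

At the beginning of stage $i$, the current instance is $Q_{j_i-1}\cup W$, where $W$ is finite and:

- $W$ contains $Q_i$ and shares with $Q$ only terms of $Z_i$;
- there is a homomorphism $g:W\to\mathrm{ch}(Q)$ that fixes $Z_i$.

Initially, $W=Q_0$.

First, go through the finitely many triggers on $W$. Apply each one that is still active on the current instance, using nulls outside $Q$, and add the results to $W$. The map $g$ extends, because $\mathrm{ch}(Q)$ is a model.

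Next, apply $\tau_j$ for $j_i\le j<j_{i+1}$. The instance $Q_{j-1}\cup W$ maps into $Q_{j-1}\cup\mathrm{ch}(Q)[Z_i]$ by a homomorphism that fixes the terms of $Q_{j-1}$. So each of these triggers is active.

Finally, add $Q_{i+1}$ to $W$, and extend $g$ by the identity. Every atom of the derivation eventually enters $W$, so every trigger is eventually satisfied. ∎

### 6.3. Folding a regular spine

*Proof of Proposition 3.2(II).* Let a regular spine satisfy (★). We identify distant leg terms so that the legs form a finite database, and then apply Lemma 6.1.

*Periodicity.* The shape of $\alpha_j$ is determined by the shape of $\alpha_{j-1}$ and the letter of step $j$. So there are $n_0$ and $p$ such that, for $j>n_0$, this letter and the shape of $\alpha_{j-1}$ repeat with period $p$. For $j,k>n_0$, it follows that
$$h_j(x)=h_k(y)\iff h_{j+p}(x)=h_{k+p}(y),$$
and that $h_{j+p}(x)=h_j(x)$ whenever one of these two terms is in $K$.

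By (★1) and periodicity, there is $\lambda$ such that any two steps at which a given term outside $K$ occurs are at most $\lambda$ apart. Put $n=n_0+\lambda$. For $j>n$, the terms outside $K$ at step $j$ were created after step $n_0$. Thus $h_j(x)$ is a leg term iff $h_{j+p}(x)$ is.

*The folded sequence.* Apply Proposition 2.1 to all subsets of heads and all choices of free variables. Let $c$ bound the number of atoms in the resulting disjuncts. Choose a multiple $m$ of $p$ with $m\ge(s+c+1)(\lambda+1)$.

For $j>n$, the equation $\theta(h_j(x))=h_{j+m}(x)$ defines an injective map $\theta$. Write $t\approx t'$ if $\theta^r(t)=\theta^{r'}(t')$ for some $r,r'\ge0$. Let $\rho$ replace each leg term by its $\approx$-class, leaving all other terms unchanged. Put $\bar h_j=\rho\circ h_j$.

Let $Q_n$ consist of $\rho(\alpha_n)$ and the $\rho$-images of the legs of all steps after $n$. It is finite, since these images repeat with period $m$. For $j>n$, put $Q_j=Q_{j-1}\cup\bar h_j(\mathrm{head}(\sigma_j))$. This is an application of the trigger $(\sigma_j,\bar h_j)$, because $\rho$ identifies no nulls. Define $Q$ and $Z_i$ as in Lemma 6.1, with indices starting at $n$. By that lemma and (★2), it suffices to prove the following.

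**Claim.** *Let $i\ge n$ and $j>i+m+\lambda$. If $(\sigma_j,\bar h_j)$ is satisfied in $Q_{j-1}\cup\mathrm{ch}(Q)[Z_i]$, then $(\sigma_j,h_j)$ is satisfied in $P_{j-1}\cup\mathrm{ch}(P)[X]$.*

*A small witness.* By Lemma 2.2 and Proposition 2.1, the trigger is satisfied in $E\cup\mathrm{ch}(F)[Z_i]$ for some $E\subseteq Q_{j-1}$ and $F\subseteq Q$ with $|E|\le s$ and $|F|\le c$.

Give each atom of $E$ and of $F$ an *index* $k>n$ such that it is the $\bar h_k$-image of an atom of $\sigma_k$. For atoms of $E$ we choose $k<j$. This is possible for legs too, since $j>n+m$. Count $j$ itself as an index.

There are at most $s+c+1$ indices, so they avoid $\lambda$ consecutive residues modulo $m$. Choose $a$ with $j-m<a\le j$ such that no index is congruent to any of $a-\lambda,\dots,a-1$. Note that $a-\lambda>i$. For an index $k$, let $k^*$ be its representative modulo $m$ in $[a,a+m)$. Then $k^*<a+m-\lambda$ and $j^*=j$.

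*Unfolding the witness.* For indices $k$, put $\eta(\bar h_k(x))=h_{k^*}(x)$. We check that $\eta$ is well defined. It fixes the terms of $K$. If $\bar h_k(x)=\bar h_l(y)$ is not in $K$, then $h_{k^*}(x)\approx h_{l^*}(y)$, so
$$h_{k^*+rm}(x)=h_{l^*+r'm}(y)\quad\text{for some }r,r'.$$
These two steps are at most $\lambda$ apart, whereas $|k^*-l^*|<m-\lambda$. Hence $r=r'$, and injectivity of $\theta$ gives $h_{k^*}(x)=h_{l^*}(y)$.

The map $\eta$ sends $E$ and $F$ into $P$. It sends terms of $K$ and classes of leg terms into $X$, and $\eta\circ\bar h_j=h_j$.

Let $E_1$ consist of the atoms of $E$ with index at least $a$, and put $E_2=E\setminus E_1$. Atoms of $E_1$ have $k^*=k<j$, so $\eta(E_1)\subseteq P_{j-1}$. Atoms of $E_2$ have indices below $a-\lambda$.

Put $M=E_2\cup\mathrm{ch}(F)[Z_i]$. The map $\eta$ extends from $F$ to a homomorphism from $\mathrm{ch}(F)$ to $\mathrm{ch}(P)$. Undoing the renaming, and using $\eta$ on $E_2$, we obtain a homomorphism from $M$ to $\mathrm{ch}(P)$. It agrees with $\eta$ on all terms of $M$ that come from $Q$.

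A null that appears in $E_1$, or in the range of $\bar h_j$, occurs at some step $k\ge a$. It therefore occurs at no step before $a-\lambda$. So it belongs neither to $E_2$ nor to $Z_i$, and hence not to $M$. Thus $M$ shares with $E_1$ and with the trigger only terms of $K$ and classes of leg terms.

Apply Lemma 2.2 to the match of the head in $E_1\cup M$, obtaining $q_1,q_2,g$. Then $\eta(g(q_1))\subseteq P_{j-1}$. The pattern $(q_2,\eta\circ g)$ holds in $\mathrm{ch}(P)$ and has its parameters in $X$. By Lemma 2.2 again, $(\sigma_j,h_j)$ is satisfied in $P_{j-1}\cup\mathrm{ch}(P)[X]$. This proves the claim and the proposition. ∎

## 7. Related Work

### 7.1. Regular approximations

The scheme of Proposition 3.2 and Theorem 3.4 is that of [DQ25, Section 4.2], which in turn builds on [DD07, LOŠ20]. We use the method of that paper, and do not need its automata. There, regularity bounds the lengths of chains of strict inequalities, which makes an integer valuation possible. Here it bounds the lifetimes of terms, which makes a finite database possible.

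### 7.2. Chase termination

Spines are close to the *caterpillars* of [GMP20], who also use a Büchi automaton and regular words to obtain finitely many legs. Their argument is for single heads and disregards fairness. The new ingredients here are the instance $\mathrm{ch}(P)[X]$ in (★2), and a folding argument that handles conjunctive heads.

Postponing triggers until they can no longer harm a chosen derivation, as in Lemma 6.1, is also the idea behind the mixed derivations of [GLMO25]. That paper reduces the linear case to monadic second-order logic on trees, and its main theorem asserts decidability.

Larroque and Manière [LM26] show that decidable query entailment does not imply decidable chase termination. Theorem 5.2 exhibits this phenomenon, for a given database, within joinless rules.

### 7.3. Lower bounds

Comparing binary addresses by a single conjunctive query, as in (L3), is a standard device in query containment [CDLV00]. Rules (S5) and (S6) form an *emergency brake* in the sense of [KMR19, CGLT25]. The counting argument of Theorem 5.2, in which a faulty move destroys part of a finite resource, follows the pattern of Mayr's proofs for lossy counter machines [May03].

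## 8. Concluding Remarks

Termination of the restricted chase on all databases is ExpSpace-complete for multi-head linear rules, against PSpace for the oblivious chase. It is decidable for piece-wise linear sticky rules. For those, Lemma 4.2 gives ExpSpace-hardness, but we have no matching upper bound.

For general sticky rules, termination is undecidable on a given database and on all extensional databases. The case of arbitrary databases remains open. The reduction of Section 5 relies on a unique initial control, whereas an arbitrary database may contain several controls that exchange tokens. The method of Section 3 does not apply either, since both body atoms of (S1) must be renewed forever.

## References

- [BGPS19] G. Berger, G. Gottlob, A. Pieris, E. Sallinger. The space-efficient core of Vadalog. PODS 2019.
- [Büc62] J. R. Büchi. On a decision method in restricted second order arithmetic. *Logic, Methodology and Philosophy of Science*, 1962.
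- [CDLV00] D. Calvanese, G. De Giacomo, M. Lenzerini, M. Y. Vardi. Containment of conjunctive regular path queries with inverse. KR 2000.
- [CGLT25] D. Carral, L. Gerlach, L. Larroque, M. Thomazo. Restricted chase termination: you want more than fairness. PODS 2025. arXiv:2505.16551.
- [CGP12] A. Calì, G. Gottlob, A. Pieris. Towards more expressive ontology languages: the query answering problem. *Artificial Intelligence* 193, 2012.
- [CGP15] M. Calautti, G. Gottlob, A. Pieris. Chase termination for guarded existential rules. PODS 2015.
- [CP19] M. Calautti, A. Pieris. Oblivious chase termination: the sticky case. ICDT 2019.
- [DD07] S. Demri, D. D'Souza. An automata-theoretic approach to constraint LTL. *Information and Computation* 205, 2007.
- [DNR08] A. Deutsch, A. Nash, J. Remmel. The chase revisited. PODS 2008.
- [DQ25] S. Demri, K. Quaas. Constraint automata on infinite data trees: from CTL(Z)/CTL\*(Z) to decision procedures. *Logical Methods in Computer Science* 21(2:16), 2025.
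- [GK72] Yu. Gurevich, I. Koryakov. Remarks on Berger's paper on the domino problem. *Siberian Mathematical Journal* 13, 1972.
- [GLMO25] L. Gerlach, L. Larroque, J. Marcinkowski, P. Ostropolski-Nalewaja. About the multi-head linear restricted chase termination. KR 2025. arXiv:2509.19400.
- [GM14] T. Gogacz, J. Marcinkowski. All-instances termination of chase is undecidable. ICALP 2014.
- [GMP20] T. Gogacz, J. Marcinkowski, A. Pieris. All-instances restricted chase termination. PODS 2020. arXiv:1901.03897.
- [GOP14] G. Gottlob, G. Orsi, A. Pieris. Query rewriting and optimization for ontological databases. *ACM Transactions on Database Systems* 39(3), 2014.
- [JK84] D. S. Johnson, A. Klug. Testing containment of conjunctive queries under functional and inclusion dependencies. *Journal of Computer and System Sciences* 28, 1984.
- [KMR19] M. Krötzsch, M. Marx, S. Rudolph. The power of the terminating chase. ICDT 2019.
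- [LM26] L. Larroque, Q. Manière. Will my favorite chases terminate if evaluating conjunctive queries does? One does not simply decide this. arXiv:2605.12349, 2026.
- [LMTU19] M. Leclère, M.-L. Mugnier, M. Thomazo, F. Ulliana. A single approach to decide chase termination on linear existential rules. ICDT 2019.
- [LOŠ20] N. Labai, M. Ortiz, M. Šimkus. An ExpTime upper bound for ALC with integers. KR 2020.
- [May03] R. Mayr. Undecidable problems in unreliable computations. *Theoretical Computer Science* 297, 2003.
- [vEB97] P. van Emde Boas. The convenience of tilings. In *Complexity, Logic, and Recursion Theory*, 1997.
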